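\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\div{\mathop{\rm div}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\de{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\O{\Omega}
\def\ep{\varepsilon}
\def\EE{\mathsf E}
\def\En{\mathscr E}
\def\F{\mathscr F}
\def\D{\mathscr D}
\def\G{\mathscr G}
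\def\I{\mathscr I}
\def\Ex{\mathscr X}
\def\RR{\mathscr R}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\uu{\mathbf u}
\def\ust{u_{st}}
\def\Vo{V_{\emptyset}}

\begin{document}

\title[Quasistatic limit of dynamic crack growth with memory]{Quasistatic limit of dynamic crack growth\\ in a viscoelastic material with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp crack grows along a smooth path in a plane viscoelastic body with long memory, according to the dynamic Griffith criterion. We determine the law satisfied by this evolution in the limit of slow loading. The displacement converges to an elastic equilibrium, but the memory survives in the criterion for propagation, which combines the stress intensity factor of the relaxed material with the Irwin formula of the instantaneous one. For isotropic materials the toughness is multiplied by the ratio of the two plane moduli.
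\end{abstract}

\maketitle

\section{Introduction}

A viscoelastic body with long memory of exponential type moves according to the system
\begin{equation}\label{intro}
\ddot u(t)-\div\big((\A+\B)eu(t)-\B ew(t)\big)=\ell(t),\qquad w(t):=\int_{-\infty}^t\frac1\beta\e^{-\frac{t-t'}{\beta}}u(t')\de t'.
\end{equation}
Here $u$ is the displacement, $eu$ the strain, $\ell$ the load, and $\beta>0$ the relaxation time. The body responds to fast deformations with the instantaneous tensor $\A+\B$, and to slow ones with the relaxed tensor $\A$. Dal Maso and Sapio \cite{DS} proved that, on a fixed domain and under the slow load $\ell(\ep t)$, the rescaled solutions converge to the solution of $-\div(\A eu_0(t))=\ell(t)$. So the memory damps the oscillations and leaves no trace in the limit.

System \eqref{intro} is of special interest in fracture mechanics. Kelvin--Voigt viscosity prevents energy from reaching the tip of a crack \cite{SL,CS}, whereas memory does not \cite{DT}. The system was solved on domains with growing cracks in \cite{S,CD}, and was coupled with Griffith's energy balance by Cianci \cite{C}, following \cite{DLT}. It is therefore a natural setting for a basic question of the theory: is quasistatic crack growth the limit of dynamic crack growth under slow loading?

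In this paper we answer the question in dimension two, for a crack with toughness $\kappa$ on a prescribed smooth curve and for arbitrary constant tensors $\A$ and $\B$. We prove (Theorem \ref{main}) that the displacements converge to the equilibrium for the tensor $\A$. We also prove that the limit crack length $s_0$ satisfies, in a sense which allows for jumps,
\begin{equation}\label{intro-law}
\dot s_0\ge0,\qquad G_*\le\kappa,\qquad (G_*-\kappa)\dot s_0=0.
\end{equation}
However, $G_*$ is \emph{not} the energy release rate $G$ of the limit problem. If $K\in\R^2$ is the stress intensity factor of the equilibrium, then
\begin{equation*}
G=K\cdot\EE_1^{-1}K,\qquad\text{while}\qquad G_*=K\cdot\EE_0^{-1}K,
\end{equation*}
where $\EE_1<\EE_0$ are explicit matrices associated with $\A$ and $\A+\B$. Thus the limit is not the Griffith evolution with toughness $\kappa$. If $\B=\lambda\A$, it is a Griffith evolution with toughness $(1+\lambda)\kappa$. For anisotropic materials the effective toughness depends, in general, on the mixture of the modes. The reason is that the viscous dissipation around a growing crack does not vanish as $\ep\to0^+$. We prove this last fact in every dimension and for arbitrary cracks (Theorem \ref{anydim}).

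The role of the instantaneous moduli in the energy balance of a sharp crack has long been known in mechanics: see Kostrov and Nikitin \cite{KN}, Graham \cite{Gr}, Knauss \cite{Kn}, and also \cite{Sc,dG,SL}. Those analyses concern special geometries or steady motions, or neglect inertia. The new point is to derive \eqref{intro-law} from the dynamic problem, where the motion of the tip is unknown. That motion might consist of many short and fast bursts, triggered by the waves emitted by the previous ones. To our knowledge, the quasistatic limit of a dynamic Griffith criterion has been established in the literature only for one-dimensional debonding. There it fails without damping \cite{LN}, and it holds with frictional damping, with no change in the toughness \cite{Ri}. A residual viscous dissipation was studied by Roub\'\i\v cek \cite{Ro} for adhesive contact.

The main tools are a reduction of \eqref{intro} to a family of Volterra equations, one for each point of the crack path (Lemma \ref{key}), a formula for the dynamic energy release rate which involves only the energy norm (Lemma~\ref{noether}), and a lower bound for the dissipation near the tip (Lemmas \ref{local} and \ref{creep}). The plan of the proof is described after Theorem \ref{exist}.

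\section{Hypotheses and statement of the problem}

Let $\O\subset\R^2$ be a bounded connected Lipschitz domain and let $\partial_D\O\subset\partial\O$ have positive length. Let $\gamma\colon[x_0,x_1]\to\overline\O$ be a simple $C^\infty$ curve, parametrized by arc length, which meets $\partial\O$ only at its endpoints. We assume that its image $\Gamma$ divides $\O$ into two Lipschitz domains $\O^\pm$, and we denote by $\nu$ the normal pointing into $\O^+$. The crack with tip at $\gamma(\sigma)$ is $\gamma([x_0,\sigma])$. We fix
$$x_0<s_-<s_{in}<L<s_+<x_1$$
and an open set $\OO\Subset\O$ containing $\gamma([s_-,s_+])$. The tip starts from $s_{in}$ and is not allowed to go beyond $L$.

We write $[v](x):=(v^+-v^-)(\gamma(x))$ for the jump of $v$, and we set
\begin{gather*}
H:=L^2(\O;\R^2),\qquad V:=\{v\in H^1(\O\setminus\Gamma;\R^2):v=0\text{ on }\partial_D\O\},\\
V_\sigma:=\{v\in V:[v]=0\text{ on }(\sigma,x_1)\},\qquad \Vo:=V_{x_0},\qquad
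\LL:=\{\ell\in V':\langle\ell,v\rangle=0\text{ if }\supp v\subset\OO\}.
\end{gather*}
Gradients of functions in $V$ are always taken in $\O\setminus\Gamma$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, and all products are extended bilinearly to complex-valued functions. By Korn's inequality, $\|ev\|$ is an equivalent norm on $V_{s_+}$.

We fix a field $X\in C^\infty_c(\OO;\R^2)$, tangent to $\Gamma$, with $X\circ\gamma=\gamma'$ on $[s_-,s_+]$, and we denote its flow by $\Phi_h$. For $\sigma\in(s_-,s_+)$ and small $h$, composition with $\Phi_h$ maps $V_\sigma$ onto $V_{\sigma-h}$. Hence
\begin{equation}\label{mosco}
V_\sigma=\bigcap_{\sigma'>\sigma}V_{\sigma'}=\overline{\bigcup_{\sigma'<\sigma}V_{\sigma'}}.
\end{equation}

The tensors $\A$ and $\B$ are constant, symmetric, and positive definite on $\R^{2\times2}_{sym}$, and $\lambda>0$ is the largest number such that $\B\ge\lambda\A$. For $\zeta\in\mathbb C$ we set
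\begin{equation*}
\A_\zeta:=\A+(1-\zeta)\B,\qquad a_\zeta(v,\psi):=(\A_\zeta ev,e\psi),\qquad a:=a_1,\qquad b(v,\psi):=(\B ev,e\psi).
\end{equation*}
Thus $\A_0$ is the instantaneous tensor and $\A_1$ the relaxed one. On a disc $|\zeta|<R$ with $R>1$ the real part of $\A_\zeta$ is positive definite, and there we define the symmetric matrix
\begin{equation}\label{irwin}
\EE_\zeta:=\frac1\pi\int_{S^1}\mu_\zeta(n)\,n\otimes n\de\mathcal H^1(n),\qquad \mu_\zeta(n):=\frac1{\A_\zeta^{-1}(n\otimes n)\cdot(n\otimes n)}.
\end{equation}
If $p:=\A_\zeta^{-1}(n\otimes n)$, then $1/\mu_\zeta(n)=p\cdot\overline{\A_\zeta p}$. This number has positive real part, and its imaginary part is $(\Im\zeta)\,\B p\cdot\bar p$. Therefore
\begin{equation}\label{signs}
\Re\EE_\zeta>0,\qquad\text{and}\qquad -\Im\EE_\zeta/\Im\zeta>0\quad\text{if }\zeta\notin\R.
\end{equation}
In particular $\EE_\zeta$ is invertible.

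Let $\rho$ be the operator $u\mapsto w$ in \eqref{intro}, so that $(1+\beta\partial_t)\rho$ is the identity. We call a family of bounded operators $F_\zeta=\sum_n\zeta^nF^{(n)}$ \emph{analytic} if it is holomorphic on a disc of radius larger than $1$ centred at $0$. We then set $F_\rho:=\sum_nF^{(n)}\rho^n$. The map $F\mapsto F_\rho$ is multiplicative. Since $\|F^{(n)}\|\le Cq^n$ with $q<1$, the operator $F_\rho-F_0$ is the convolution with a kernel supported in $t\ge0$ and bounded by $C\e^{-(1-q)t/\beta}$. On functions independent of time $F_\rho$ acts as $F_1$. With this notation the stress in \eqref{intro} is $\A_\rho eu$.

For $\ell\in\LL$ and $\sigma\in(s_-,s_+)$, let $\ust(\ell,\sigma)$ be the minimizer of $\frac12a(v,v)-\langle\ell,v\rangle$ on $V_\sigma$, and let $\I(\ell,\sigma)$ be the minimum value. By \eqref{mosco} the function $\ust$ is continuous with values in $V$. The next statement is the classical Irwin formula for anisotropic bodies (see \cite{BA}). We prove it in Section \ref{fourier}, since we need it in this form.

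\begin{proposition}\label{static}
There is a continuous function $K(\ell,\sigma)\in\R^2$ such that, just ahead of the tip, the traction $(\A e\ust)\nu$ differs from $K(\ell,\sigma)/\sqrt{2\pi(x-\sigma)}$ by a function in $L^2$. Moreover, $\I$ is of class $C^1$, $\partial_\ell\I=-\ust$, and
\begin{equation*}
G(\ell,\sigma):=-\partial_\sigma\I(\ell,\sigma)=K(\ell,\sigma)\cdot\EE_1^{-1}K(\ell,\sigma).
\end{equation*}
\end{proposition}

We turn to the dynamic problem. Let $\ell\in W^{1,1}_{loc}(\R;\LL)$ be constant for $t\le0$ and for large $t$. A \emph{test function} is an element of $L^2(\R;V)\cap H^1(\R;H)$ with compact support in time. Given $u$ and $w=\rho u$, we introduce the residual, the mechanical energy, and the viscous dissipation:
\begin{gather*}
\RR(\psi):=\int_\R\big[-(\dot u,\dot\psi)+(\A_\rho eu,e\psi)-\langle\ell,\psi\rangle\big]\de t,\\
\En:=\tfrac12\|\dot u\|^2+\tfrac12a(u,u)+\tfrac12b(u-w,u-w),\qquad \D(t):=\beta\int_0^tb(\dot w,\dot w)\de t'.
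\end{gather*}
The energy absorbed by the crack is the part of the work which is neither stored nor dissipated by viscosity:
\begin{equation}\label{flux}
\F(t):=\langle\ell(t),u(t)\rangle-\langle\ell(0),u(0)\rangle-\int_0^t\langle\dot\ell,u\rangle\de t'-\En(t)+\En(0)-\D(t).
\end{equation}

\begin{definition}
A pair $(u,s)$ is a \emph{solution} with load $\ell$ if:
\begin{itemize}
\item $s\colon\R\to(s_-,s_+)$ is continuous and nondecreasing;
\item $(u,\dot u)$ is weakly continuous in $V\times H$, $u$ is constant for $t\le0$, and $u(t)\in V_{s(t)}$ for every $t$;
\item $\RR(\psi)=0$ for every test function with $\psi(t)\in V_{s(t)}$ for a.e.\ $t$.
\end{itemize}
Solutions on a half-line $(-\infty,t_2)$ are defined in the same way. A \emph{motion} is a solution such that $s=s_{in}$ for $t\le0$, $s\le L$, and $\F$ is nondecreasing.
\end{definition}

\begin{remark}\label{stop}
For a fixed crack $\sigma$, the Cauchy problem for $(u,\dot u,w)$ has a unique solution, strongly continuous in $V_\sigma\times H\times V_\sigma$, along which $\F$ is constant (see \cite{DA} and \cite[Section 2]{DS}). Indeed, the system generates a contraction semigroup for the norm $\En^{1/2}$, and subtracting $\ust(\ell(t),\sigma)$ from $u$ and $w$ turns the load into an integrable source. Consequently a motion can be \emph{stopped} at any time: if we continue it with a fixed crack, we obtain another motion.
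\end{remark}

To define the dynamic energy release rate we use a matrix version of the pseudo-displacement of Schapery~\cite{Sc}:
\begin{equation*}
\varphi:=M_\rho u,\qquad M_\zeta:=\EE_0^{-1}\EE_\zeta .
\end{equation*}
Since the crack grows, $\varphi(t)\in V_{s(t)}$. For $\theta\in C^1_c(\R)$ we set
\begin{equation}\label{err}
\langle\G,\theta\rangle:=\lim_{h\to0^+}\frac1{2h}\RR\big(\varphi\circ\Phi_{h\theta}-\varphi\circ\Phi_{-h\theta}\big),
\end{equation}
where $(\varphi\circ\Phi_{h\theta})(t):=\varphi(t)\circ\Phi_{h\theta(t)}$. For $\theta\ge0$ this is Irwin's crack closure integral: it pairs the traction on an arc of length $h\theta$ ahead of the tip with the opening $[\varphi]$, shifted by $h\theta$. The following proposition, proved in Section~\ref{sec-err}, shows that $\G$ is the energy absorbed per unit length of new crack.

\begin{proposition}\label{consistent}
For every solution the limit \eqref{err} exists and defines a distribution of order at most one. On every open interval where $s$ is of class $C^2$ we have $\dot\F=\dot s\,\G$.
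\end{proposition}

We fix the toughness $\kappa>0$.

\begin{definition}\label{exact}
A \emph{dynamic Griffith evolution} is a motion such that
\begin{equation*}
\F(t)=\kappa(s(t)-s_{in})\quad\text{for every }t,\qquad \G\le\kappa\quad\text{in }\{t>0:s(t)<L\}.
\end{equation*}
\end{definition}

The first condition is the energy-dissipation balance of \cite{C}. Where $s$ is smooth and $s<L$, the two conditions amount to $\G\le\kappa$ and $(\G-\kappa)\dot s=0$. No regularity of $s$ beyond continuity is assumed.

We do not prove that evolutions in the sense of Definition \ref{exact} exist for all data. We therefore treat also a second class, for which we do prove existence. As in \cite{DLT,C}, it involves a bound on the speed and an arbitrarily small parameter. The equation of motion is still solved exactly, but the criterion is imposed on averages over short time intervals. Let $\bar c>0$ be the constant of Lemma \ref{affine}. By that lemma, $\G$ has a continuous primitive when $s$ is piecewise affine with $\dot s\le\bar c$, so its mean value on an interval is well defined.

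\begin{definition}\label{stepwise}
Let $\tau>0$. A \emph{dynamic Griffith evolution with step $\tau$} is a motion with the following property. On each interval $[j\tau,(j+1)\tau]$, $j=0,1,\dots$, the tip has a constant speed $c_j\in[0,\bar c_j]$, where $\bar c_j:=\min\{\bar c,(L-s(j\tau))/\tau\}$, and the mean value $\G_j$ of $\G$ satisfies
\begin{equation}\label{VI}
(\G_j-\kappa)(c-c_j)\le0\qquad\text{for every }c\in[0,\bar c_j].
\end{equation}
We refer to the evolutions of Definition \ref{exact} as those with step $\tau=0$.
\end{definition}

\section{Statement of the main results}

We fix $T>0$ and make the following assumption on the loads:
\begin{itemize}
\item[(H)] $\ell_\ep\to\ell_0$ strongly in $W^{1,1}(0,T;\LL)$ as $\ep\to0^+$, and all these functions are extended continuously by constants outside $[0,T]$.
\end{itemize}
Given a motion $(u^\ep,s^\ep)$ with the slow load $\ell_\ep(\ep t)$, we set $u_\ep(t):=u^\ep(t/\ep)$ and $s_\ep(t):=s^\ep(t/\ep)$. The functions $w_\ep$, $\D_\ep$, and $\F_\ep$ are rescaled in the same way.

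\begin{remark}
Boundary displacements are included. Let $z\in W^{3,1}_{loc}(\R;H^1(\O;\R^2))$ be constant for $t\le0$ and vanish on $\OO$. Subtracting $z$ from $u_\ep$ adds the term $-\ep^2\ddot z-a(z,\cdot)-b(z-\rho_\ep z,\cdot)$ to the load, where $\rho_\ep$ is $\rho$ with $\beta$ replaced by $\beta\ep$. This term converges in $W^{1,1}(0,T;\LL)$.
\end{remark}

The effective energy release rate is
\begin{equation*}
G_*(\ell,\sigma):=K(\ell,\sigma)\cdot\EE_0^{-1}K(\ell,\sigma).
\end{equation*}
We write $G(t,\sigma)$ and $G_*(t,\sigma)$ for the values of $G$ and $G_*$ at $(\ell_0(t),\sigma)$.

\begin{theorem}\label{main}
Assume {\rm(H)}. For every $\ep>0$ let $(u^\ep,s^\ep)$ be a dynamic Griffith evolution with load $\ell_\ep(\ep t)$ and step $\tau_\ep\ge0$, where $\tau_\ep\to0$. Every sequence $\ep\to0^+$ has a subsequence along which $s_\ep$ converges pointwise to a nondecreasing function $s_0\colon\R\to[s_{in},L]$ with the following properties.
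\begin{itemize}
\item[(a)] \emph{Equilibrium.} Let $u_0(t):=\ust(\ell_0(t),s_0(t))$. Then $u_\ep(t)\to u_0(t)$ strongly in $V$ and $\ep\dot u_\ep(t)\to0$ strongly in $H$, uniformly on every compact set of continuity points of $s_0$.
\item[(b)] \emph{Stability.} If $t>0$ and $s_0(t^\pm)<L$, then $G_*(t,s_0(t^\pm))\le\kappa$.
\item[(c)] \emph{Activation.} If $G_*(t,s_0(t^-))<\kappa$, then $s_0$ is constant in a neighbourhood of $t$.
\item[(d)] \emph{Jumps.} For every $t$ and every $\sigma\in[s_0(t^-),s_0(t^+)]$,
$$\int_{s_0(t^-)}^\sigma\big(G(t,x)-(1+\lambda)\kappa\big)\de x\ge0.$$
\end{itemize}
\end{theorem}

By (b) and (c), for $t>0$ and until the tip reaches $L$, we have $G_*=\kappa$ whenever the crack grows continuously and at the beginning of every jump. Since $\A_0\ge(1+\lambda)\A_1$, formula \eqref{irwin} gives $G\ge(1+\lambda)G_*$. Hence the limit crack stays at rest in the whole range $\kappa<G<(1+\lambda)\kappa$, where the usual quasistatic criterion would force it to grow.

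For an isotropic tensor with Lam\'e coefficients $\lambda_L,\mu_L$, the matrix \eqref{irwin} is $E'$ times the identity, where $E':=4\mu_L(\lambda_L+\mu_L)/(\lambda_L+2\mu_L)$. So for isotropic materials (b) and (c) are exactly Griffith's criterion for the elastic body with tensor $\A$ and toughness
\begin{equation*}
\kappa_{\rm eff}=\kappa\,\frac{E'(\A+\B)}{E'(\A)}.
\end{equation*}

The theorem does not determine where a jump ends. In the following situation there are no jumps, and the limit is unique.

\begin{corollary}\label{unique}
In Theorem \ref{main} let $\B=\lambda\A$ and $G(0,s_{in})\le(1+\lambda)\kappa$. Assume that $G(t,\sigma')<G(t,\sigma)$ whenever $s_{in}\le\sigma<\sigma'\le L$ and $G(t,\sigma')>0$. Then the whole family $(u_\ep,s_\ep)$ converges to $(u_0,s_0)$ in $V\times\R$, uniformly on $[0,T]$, where
\begin{equation*}
s_0(t)=\sup_{0\le t'\le t}\hat\sigma(t'),\qquad\hat\sigma(t):=\min\{\sigma\in[s_{in},L]:G(t,\sigma)\le(1+\lambda)\kappa\text{ or }\sigma=L\}.
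\end{equation*}
\end{corollary}

The next result requires neither a fracture criterion nor any information on the shape of the crack.

\begin{theorem}\label{anydim}
Assume {\rm(H)} and let $(u^\ep,s^\ep)$ be motions with loads $\ell_\ep(\ep t)$. Every sequence $\ep\to0^+$ has a subsequence along which, for all $t'<t$ outside a null set,
\begin{equation}\label{anomalous}
\liminf_{\ep\to0^+}\big[\D_\ep(t)-\D_\ep(t')-\lambda\big(\F_\ep(t)-\F_\ep(t')\big)\big]\ge0.
\end{equation}
The same holds in any dimension, for bounded, measurable, uniformly elliptic tensors with $\B\ge\lambda\A$, and for arbitrary increasing families of closed cracks of zero volume. In this case we assume that $\|v\|\le C\|ev\|$ on all the spaces of admissible displacements, and that $\langle\ell_\ep,v\rangle=(f_\ep,v)+(F_\ep,ev)$, with $f_\ep$ and $F_\ep$ convergent in $W^{1,1}(0,T;L^2)$.
\end{theorem}

Finally, Theorem \ref{main} applies to all data.

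\begin{theorem}\label{exist}
For every load and every $\tau>0$ there exists a dynamic Griffith evolution with step $\tau$.
\end{theorem}

The proofs are organized as follows. Theorem \ref{anydim} comes from a second energy identity (Lemma \ref{second} below). In Section \ref{fourier} we show that half a derivative of the crack opening solves, at each point of the crack, a Volterra equation in time whose right-hand side is controlled by the energy. In Section \ref{sec-err} we write $\G=\dot P+Q$, with $P$ and $Q$ controlled by the energy, and we prove Theorem \ref{exist}. Under slow loading $\dot P$ averages out and $Q$ tends to $G_*$, which gives (b) in Section \ref{sec-conv}.

Property (c) is proved in Section \ref{sec-act}. When the tip crosses a point, the Volterra equation at that point becomes a creep test under an almost constant force. The energy dissipated in this test is $G-G_*$, however irregular the motion of the tip may be. Of the released energy $G$, at most $G_*$ is therefore left for the crack.

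The function $w$ solves an equation of Moore--Gibson--Thompson type, and the multiplier $\dot w$ used in the following lemma is familiar in that context \cite{KLM}. Here the point is that it is admissible for every growing crack.

\begin{lemma}\label{second}
Every motion satisfies, for a.e.\ $t$,
\begin{equation}\label{second-id}
\F(t)+Z(t)+\beta\int_0^t\|\ddot w\|^2\de t'=\beta\int_0^ta(\dot w,\dot w)\de t'-\int_0^t\langle\dot\ell,u-w\rangle\de t',
\end{equation}
where $Z:=\frac12\|\dot u-\dot w\|^2+\frac12a(u+w,u-w)+\frac12b(u-w,u-w)-\langle\ell,u-w\rangle$. Moreover
\begin{equation}\label{apriori}
\sup_\R\big(\|u\|_V+\|\dot u\|+\F\big)+\int_\R\big(\|u-w\|_V^2+\|\dot u\|^2\big)\de t\le C,
\end{equation}
where $C$ depends on the load only through a bound for $\|\ell(0)\|_{V'}+\int_\R\|\dot\ell\|_{V'}\de t$.
\end{lemma}

\begin{proof}
From $\F\ge0$, \eqref{flux}, and Young's inequality we get bounds for $\En$, $\D$, and $\F$. Since $\beta\dot w=u-w$, this proves \eqref{apriori} except for the integral of $\|\dot u\|^2$.

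The spaces $V_{s(t)}$ increase, so $\dot w(t)\in V_{s(t)}$. Moreover $\ddot w\in L^\infty(\R;H)$. Hence $\RR(\theta\dot w)=0$ for every $\theta\in C^\infty_c(\R)$. Using $u=w+\beta\dot w$, this reads
\begin{equation*}
\frac{\rm d}{{\rm d}t}\Big[(\dot u,\dot w)-\tfrac12\|\dot w\|^2+\tfrac12a(w,w)-\langle\ell,w\rangle\Big]+\beta a(\dot w,\dot w)+\beta b(\dot w,\dot w)-\beta\|\ddot w\|^2+\langle\dot\ell,w\rangle=0
\end{equation*}
in the sense of distributions. By \eqref{flux} we also have $\frac{\rm d}{{\rm d}t}[\En-\langle\ell,u\rangle+\F]+\beta b(\dot w,\dot w)+\langle\dot\ell,u\rangle=0$. We subtract the first identity from the second and integrate. Since $Z=\F=0$ for $t\le0$, we obtain \eqref{second-id}. This identity bounds $\ddot w$, and hence $\dot u=\dot w+\beta\ddot w$, in $L^2(\R;H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anydim}]
The constant in \eqref{apriori} does not depend on $\ep$, so
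\begin{equation}\label{small}
\|u_\ep-w_\ep\|^2_{L^2(\R;V)}+\|\ep\dot u_\ep\|^2_{L^2(\R;H)}\le C\ep.
\end{equation}
Hence the rescaled function $Z$ tends to $0$ in $L^2(\R)$, and a.e.\ along a subsequence. The last integral in \eqref{second-id} tends to $0$, because $\|\dot\ell_\ep\|_{V'}$ is equi-integrable while $u_\ep-w_\ep$ is bounded and tends to $0$ in measure. Since $\lambda a\le b$, \eqref{anomalous} follows from \eqref{second-id}. This argument and the proof of Lemma \ref{second} use only the coerciveness of $a$ and $b$ and the monotonicity of the spaces. They therefore prove the general statement too, with $\|ev\|$ in place of $\|v\|_V$.
\end{proof}

\section{Use of the Fourier Transform along the crack}\label{fourier}

We fix $\chi\in C^\infty_c(\OO)$ with $0\le\chi\le1$ and $\chi=1$ near $\supp X$, and we write $\chi$ also for $\chi\circ\gamma$. On the real line we consider the Fourier multipliers
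\begin{equation*}
J_0:=\tfrac12(1-\partial_x)^{1/2},\qquad J_0^*=\tfrac12(1+\partial_x)^{1/2},\qquad J_0^*J_0=\tfrac14(1-\partial_x^2)^{1/2}.
\end{equation*}
This is the usual Wiener--Hopf factorization of crack problems \cite{SL}. Both factors are isomorphisms from $H^m(\R)$ onto $H^{m-1/2}(\R)$. The operator $J_0$ and its inverse preserve the property of being supported in $(-\infty,\sigma]$, while $J_0^*$ and its inverse do the same for $[\sigma,+\infty)$. We define
$$Jv:=J_0(\chi[v])\in L^2(\R;\R^2)\qquad\text{for }v\in V.$$
If $v\in V_\sigma$, then $Jv=0$ on $(\sigma,+\infty)$.

\subsection{The traction produced by a jump}
For $v\in V$ let $r_\zeta v\in\Vo$ be the solution of $a_\zeta(r_\zeta v,\psi)=a_\zeta(v,\psi)$ for all $\psi\in\Vo$, and let
$$\Lambda_\zeta(v,\psi):=a_\zeta(v-r_\zeta v,\psi)\qquad\text{for }v,\psi\in V.$$
By the Lax--Milgram Lemma $r_\zeta$ and $\Lambda_\zeta$ are analytic. The form $\Lambda_\zeta$ is symmetric and depends only on the jumps of its arguments. Hence there is a distribution $\mathsf t_\zeta v\in H^{-1/2}(\R)$, supported in $\supp\chi$, such that $\Lambda_\zeta(v,\chi\psi)=\langle\mathsf t_\zeta v,[\psi]\rangle$ for every $\psi\in V$.

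\begin{lemma}\label{symbol}
We have $\mathsf t_\zeta=\EE_\zeta J_0^*J+S_\zeta$, where $S_\zeta\colon V\to H^{1/2}(\R)$ is analytic.
\end{lemma}

\begin{proof}
The operator $S_\zeta$ defined by this formula is analytic with values in $H^{-1/2}$. So it suffices to bound it with values in $H^{1/2}$, locally uniformly in $\zeta$.

Let $\chi_1\in C_c^\infty(\OO)$ equal $1$ near $\supp\chi$, and extend $v_1:=\chi_1v$ and $\psi_1:=\chi\psi$ by zero to $\R^2$. With $n:=\xi^\perp/|\xi|$, we define a symmetric matrix field $\Sigma\in L^2(\R^2)$ by
$$\widehat\Sigma(\xi):=\mu_\zeta(n)\,\big(n\cdot\widehat{ev_1}(\xi)n\big)\,n\otimes n.$$
Then $\div\Sigma=0$ in $\R^2$. The symmetric matrix $\widehat{ev_1}-\A_\zeta^{-1}\widehat\Sigma$ is orthogonal to $n\otimes n$, so it is the symmetrized product of $\xi$ with a vector. Hence $\Sigma=\A_\zeta e(v_1-r^0)$ for some $r^0\in H^1_{loc}(\R^2)$ with $\|r^0\|_{H^1(\O)}\le C\|v\|_V$.

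Near $\supp\chi$ the function $(v-r_\zeta v)-(v_1-r^0)$ has no jump and solves the homogeneous elliptic system with tensor $\A_\zeta$. It is therefore smooth there, with all derivatives bounded by $C\|v\|_V$. After an integration by parts on $\O^\pm$, we see that its contribution to $\mathsf t_\zeta v$ is a smooth function.

It remains to compute $(\Sigma,e\psi_1)$. By density we may assume that the jumps are smooth. The distributional gradient of $v_1$ in $\R^2$ is $\nabla v_1+[v_1]\otimes\nu\,\mathcal H^1|_\Gamma$, and its Fourier Transform annihilates $n$. Since $\nu\cdot n=\pm\gamma'\cdot\xi/|\xi|$, an integration by parts gives
$$\widehat{\nabla v_1}(\xi)\,n=\pm\frac{i}{|\xi|}\int[v_1]'(x)\,\e^{-i\xi\cdot\gamma(x)}\de x,$$
with a sign depending only on the orientation. The same holds for $\psi_1$. By the Plancherel Theorem
$$(\Sigma,e\psi_1)=\iint\mathcal K\big(\gamma(x)-\gamma(x')\big)[v_1]'(x')\cdot[\psi_1]'(x)\de x'\de x,$$
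where $\mathcal K$ is the inverse Fourier Transform of $\mu_\zeta(n)\,n\otimes n\,|\xi|^{-2}$. The regularization at $\xi=0$ is irrelevant, because both densities have integral zero.

The function $\mu_\zeta(n)\,n\otimes n$ is smooth and even on $S^1$, with mean value $\frac12\EE_\zeta$. Hence $\mathcal K(y)=-\frac1{4\pi}\EE_\zeta\log|y|+\Theta(y)$, where $\Theta$ is even, homogeneous of degree $0$, and smooth for $y\ne0$. Now $(\gamma(x)-\gamma(x'))/(x-x')$ is smooth and does not vanish. Since $\Theta$ is even, it follows that
$$\mathcal K\big(\gamma(x)-\gamma(x')\big)=-\tfrac1{4\pi}\EE_\zeta\log|x-x'|+\text{a smooth function of }(x,x').$$
Therefore $\mathsf t_\zeta v=\frac14\chi\,\EE_\zeta|\partial_x|[v_1]$, up to a smooth function bounded in terms of $\|v\|_V$. To conclude, we recall that $|\partial_x|-(1-\partial_x^2)^{1/2}$ and the commutator of $(1-\partial_x^2)^{1/2}$ with $\chi$ are bounded on $H^{1/2}(\R)$.
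\end{proof}

\subsection{The Volterra equation for the opening}
Given a solution, we set $\uu:=(u,\dot u,\ell)$. We say that a function of time is \emph{controlled} in a Hilbert space $W$ if it equals $F_\rho\uu$, for an analytic family $F_\zeta\colon V\times H\times\LL\to W$ which depends neither on the solution nor on the load. If $f$ is controlled in $W$, so are $\rho f$ and $\partial_t\rho f=(f-\rho f)/\beta$. In particular, $w$ and $\dot w$ are controlled in $V$, and $\ddot w$ is controlled in $H$.

We decompose $u=U+r$, with $r:=r_\rho u$. We fix an open set $\OO'$ with $\supp\chi\subset\OO'\Subset\OO$.

\begin{lemma}\label{key}
For every solution, $\rho r$ is controlled in $\Vo\cap H^2(\OO')$. Moreover, there is a function $k$, controlled in $H^1(\R;\R^2)$, such that
\begin{equation}\label{reaction}
\RR(\theta\chi\psi)=\big\langle J_0^*\big(\EE_\rho Ju-(1+\beta\partial_t)k\big),\theta\otimes[\psi]\big\rangle\qquad\text{for all }\theta\in C_c^\infty(\R),\ \psi\in V,
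\end{equation}
and, in the sense of distributions in the variables $(t,x)$,
\begin{equation}\label{volterra}
\EE_\rho Ju=(1+\beta\partial_t)k\quad\text{in }\{x<s(t)\},\qquad Ju=0\quad\text{in }\{x>s(t)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T_\zeta\colon\Vo\to\Vo'$ be the isomorphism defined by $a_\zeta$. Test functions with values in $\Vo$ give $\ddot u+T_\rho r=\ell$, hence
$$\rho r=(T^{-1})_\rho(\rho\ell-\ddot w).$$
By interior regularity $T_\zeta^{-1}$ is bounded from $H$ and from $\LL$ into $H^2(\OO')$, locally uniformly in $\zeta$. It is thus analytic between these spaces, and this proves the first assertion.

In particular $\ddot w=\div(\A_\rho e\rho r)$ in $\OO'$, and the trace $f:=\chi(\A_\rho e\rho r)\nu$ is controlled in $H^{1/2}(\R)$. We write $u=(1+\beta\partial_t)w$ and $r=(1+\beta\partial_t)\rho r$, and integrate by parts, first in time and then on $\O^\pm$:
\begin{align*}
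\RR(\theta\chi\psi)&=\int\theta\langle\mathsf t_\rho u,[\psi]\rangle\de t+\int(\theta-\beta\dot\theta)\big[(\ddot w,\chi\psi)+(\A_\rho e\rho r,e(\chi\psi))\big]\de t\\
&=\big\langle\mathsf t_\rho u-(1+\beta\partial_t)f,\theta\otimes[\psi]\big\rangle.
\end{align*}
By Lemma \ref{symbol} this is \eqref{reaction}, with $k:=(J_0^*)^{-1}(f-\rho S_\rho u)$.

The distribution $\mathsf t_\rho u-(1+\beta\partial_t)f$ vanishes for $x\notin\supp\chi$. By the equation of motion it also vanishes in $\{x<s(t)\}$. The latter property is preserved by $(J_0^*)^{-1}$, and this gives the first equality in \eqref{volterra}. The second one holds because $u(t)\in V_{s(t)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
The constant pair $(\ust(\ell,\sigma),\sigma)$ is a solution. The corresponding function $k=k_{\ell,\sigma}\in H^1(\R;\R^2)$ is independent of time and depends continuously on $(\ell,\sigma)$. Let $u_\sigma:=\ust(\ell,\sigma)$. For $\psi\in V_{s_+}$ we have $(1-\chi^2)\psi\in V_\sigma$, so \eqref{reaction} and \eqref{volterra} give
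\begin{equation}\label{static-k}
Ju_\sigma=\EE_1^{-1}k_{\ell,\sigma}1_{\{x<\sigma\}},\qquad a(u_\sigma,\psi)-\langle\ell,\psi\rangle=-\int_\sigma^{+\infty}k_{\ell,\sigma}\cdot J\psi\de x.
\end{equation}
Near the tip the traction is therefore $J_0^*(k1_{\{x>\sigma\}})$. The function $(k-k(\sigma)\e^{\sigma-x})1_{\{x>\sigma\}}$ belongs to $H^1(\R)$, and $J_0^*(\e^{-x}1_{\{x>0\}})=\e^{-x}(4\pi x)^{-1/2}1_{\{x>0\}}$. This gives the expansion of the traction, with
\begin{equation}\label{Kk}
K(\ell,\sigma)=k_{\ell,\sigma}(\sigma)/\sqrt2.
\end{equation}
For $\sigma<\sigma'$ we have $a(u_\sigma,u_{\sigma'})=\langle\ell,u_\sigma\rangle$, hence
\begin{equation*}
\I(\ell,\sigma)-\I(\ell,\sigma')=\tfrac12\big(\langle\ell,u_{\sigma'}\rangle-a(u_\sigma,u_{\sigma'})\big)=\frac12\int_\sigma^{\sigma'}k_{\ell,\sigma}\cdot\EE_1^{-1}k_{\ell,\sigma'}\de x.
\end{equation*}
The formula for $\partial_\sigma\I$ follows. The one for $\partial_\ell\I$ is elementary, and both derivatives are continuous.
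\end{proof}

\section{The dynamic energy release rate}\label{sec-err}

Given $\alpha,\theta\in C_c^1(\R)$, let $\Psi_h$ be the flow in $\R\times\O$ of the vector field $Y:=\alpha(t)\partial_t+\theta(t)X\cdot\nabla$, and let
$$\Delta_hv:=\frac{v\circ\Psi_h-v\circ\Psi_{-h}}{2h}.$$
The next lemma is a Noether identity. If $u$ were used in place of $\varphi$, the memory would produce a term with one space derivative too many. The matrix $M_\zeta$ is chosen to cancel that term.

\begin{lemma}\label{noether}
There are two continuous quadratic forms, evaluated on a controlled function, whose values $P(t)$ and $Q(t)$ satisfy
\begin{equation}\label{noether-id}
\lim_{h\to0^+}\RR(\Delta_h\varphi)=\int_\R\big(\dot\alpha\F+\theta Q-\dot\theta P\big)\de t
\end{equation}
for every solution and all $\alpha,\theta\in C^1_c(\R)$. For the constant solution $(\ust(\ell,\sigma),\sigma)$ we have $Q=G_*(\ell,\sigma)$.
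\end{lemma}

\begin{proof}
All time integrals are over a bounded interval containing the supports of $\alpha$ and $\theta$, so the proof applies also to solutions on a half-line. We call an expression \emph{good} if it converges, as $h\to0^+$, to
$$\int(\alpha f_1+\dot\alpha f_2+\theta f_3+\dot\theta f_4)\de t,$$
where the $f_i\in L^1_{loc}$ do not depend on $\alpha,\theta$, and $f_3,f_4$ are continuous quadratic forms of controlled functions.

We shall use the following fact. Let $q$ be a bounded bilinear form on a space on which composition with $\Psi_h$ is strongly continuous. Suppose that $q_h(v,v'):=q(v\circ\Psi_h,v'\circ\Psi_h)$ satisfies $q_h=q+hq'+o(h)$ in norm. Then
\begin{equation}\label{comm}
q(v,\Delta_hv')+q(\Delta_hv,v')=\frac{(q_h-q)(v\circ\Psi_{-h},v')+(q_h-q)(v,v'\circ\Psi_{-h})}{2h}\longrightarrow q'(v,v').
\end{equation}
By a change of variables this applies to $\int(v,v')\de t$ on $L^2$, to $\int a_0(v,v')\de t$ on $L^2(V)$, and to $\int(\dot v,\dot v')\de t$ on $L^2(V)\cap H^1(H)$. It also applies to $\int\Lambda_0(v,v')\de t$ on $L^2(V)$. Indeed, $\Phi_d$ preserves $\Vo$, so $\Lambda_0(\cdot\circ\Phi_d,\cdot\circ\Phi_d)$ is the Schur complement of $a_0(\cdot\circ\Phi_d,\cdot\circ\Phi_d)$ with respect to $\Vo$, and is therefore smooth in $d$. In all four cases $q'$ is the time integral of a linear combination of $\dot\alpha,\theta,\dot\theta$, whose coefficients are bounded bilinear forms.

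\medskip\textit{Step 1. Inertia and load.}
Let $m:=\varphi-u$. Since $M_0$ is the identity, $m$ is obtained by applying an analytic function of $\rho$ to $w$. So $m$ and $\dot m$ are controlled in $V$, and $\ddot m$ in $H$. Hence $\partial_t\Delta_hm\to\partial_t(Ym)$ in $L^2$, and $\int(\dot u,\partial_t\Delta_hm)\de t$ is good. The term $\int(\dot u,\partial_t\Delta_hu)\de t$ is good by \eqref{comm} and symmetry.

The load vanishes near $\supp X$, so it is affected only by the change of the time variable. Thus $\int\langle\ell,\Delta_h\varphi\rangle\de t\to-\int\langle\partial_t(\alpha\ell),\varphi\rangle\de t$, which is good.

\medskip\textit{Step 2. The stress terms containing $r$.}
We substitute $u=U+r$ in both factors of $\int(\A_\rho eu,e\Delta_hM_\rho u)\de t$, and consider the three terms in which $r$ occurs. In each of them we split $\A_\rho$ and $M_\rho$ into the value at $\zeta=0$ and a multiple of $\rho$. The contributions with no factor $\rho$ add up to
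$$\int\big[a_0(U,\Delta_hr)+a_0(r,\Delta_hU)+a_0(r,\Delta_hr)\big]\de t,$$
which is good by \eqref{comm}.

For $v\in L^2(V)$ we have $\nabla\Delta_hv-\Delta_h\nabla v\to\theta\,\nabla v\nabla X$ in $L^2$. So, up to good terms, the other contributions are finite sums of integrals $\iint f\Delta_hf'$, where $f$ and $f'$ are obtained by applying scalar analytic functions of $\rho$ to components of $\nabla U$ or $\nabla r$. At least one of $f,f'$ comes from $r$, and at least one contains a factor $\rho$. By \eqref{comm} we can exchange $f$ and $f'$, so we assume that $f$ comes from $r$.

If $f$ contains a factor $\rho$, then $\partial_tf$ and $X\cdot\nabla f$ are controlled in $L^2(\O)$ by Lemma \ref{key}. Hence $\Delta_hf\to Yf$ in $L^2$, and the integral is good by \eqref{comm}.

Otherwise $f'$ contains a factor $\rho$, and $\partial_tf'$ is controlled in $L^2(\O)$. We write $f=\tilde f+\beta\partial_t\tilde f$, where $\tilde f:=\rho f$ falls under the previous case. The commutator $\partial_t\Delta_h\tilde f-\Delta_h\partial_t\tilde f$ converges in $L^2$ to $\dot\alpha\,\partial_t\tilde f+\dot\theta X\cdot\nabla\tilde f$. Therefore the expressions
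$$\iint\partial_t\tilde f\,\Delta_hf',\qquad-\iint(\Delta_h\partial_t\tilde f)f',\qquad-\iint(\partial_t\Delta_h\tilde f)f'=\iint\Delta_h\tilde f\,\partial_tf'$$
differ by good terms, and the last one is good.

\medskip\textit{Step 3. The remaining stress term.}
Since $\Delta_hM_\rho r$ takes values in $\Vo$, the term containing only $U$ equals $\int\Lambda_\rho(u,\Delta_h\varphi)\de t$, where $\rho$ acts on the first argument. We define an analytic family $N_\zeta\colon V\to V'$ by
$$\Lambda_\zeta(v,\psi)=\Lambda_0(M_\zeta v,\psi)+\zeta\langle N_\zeta v,\psi\rangle.$$
The term then becomes
$$\int\Lambda_0(\varphi,\Delta_h\varphi)\de t+\int\langle N_\rho w,\Delta_h\varphi\rangle\de t.$$
The first integral is good by \eqref{comm} and symmetry.

For the second one we use $\EE_0M_\zeta=\EE_\zeta$. By Lemma \ref{symbol} the leading parts of $\mathsf t_\zeta$ and $\mathsf t_0M_\zeta$ cancel, and
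$$\langle N_\zeta v,\chi\psi\rangle=\int\zeta^{-1}(S_\zeta v-S_0M_\zeta v)\cdot[\psi]\de x.$$
Thus, near $\supp X$, the functional $N_\rho w$ is given by a density $\mathsf n$ on $\Gamma$ which is controlled in $H^{1/2}$. Moreover $\partial_tN_\rho w$ is controlled in $V'$. We change the time variable, so that the time shift falls on $N_\rho w$. The difference quotients of $[\varphi]$ along $\Gamma$ converge in $H^{-1/2}$. Hence the second integral tends to
$$-\int\langle\partial_t(\alpha N_\rho w),\varphi\rangle\de t+\int\theta\,\big\langle(X\cdot\gamma')\partial_x[\varphi],\mathsf n\big\rangle\de t,$$
and is good.

\medskip\textit{Step 4. Identification of the terms.}
We have proved that $\RR(\Delta_h\varphi)$ is good, and we set $Q:=f_3$ and $P:=-f_4$. To find the terms in $\alpha$ we take $\theta=0$. Then $\RR(\Delta_hm)\to\RR(\alpha\dot m)$, which is zero because $\dot m(t)\in V_{s(t)}$. By \eqref{comm},
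\begin{equation*}
\RR(\Delta_hu)\to\int\Big[-\frac{\dot\alpha}2\big(\|\dot u\|^2+a_0(u,u)\big)+b(\partial_t(\alpha w),u)+\langle\partial_t(\alpha\ell),u\rangle\Big]\de t.
\end{equation*}
Since $b(\dot w,u)=\frac12\frac{\rm d}{{\rm d}t}b(w,w)+\beta b(\dot w,\dot w)$, the right-hand side equals $\int\dot\alpha\F\de t$. This proves \eqref{noether-id}.

For the constant solution, $P$ and $Q$ are constant, and $J\varphi=\EE_0^{-1}k1_{\{x<\sigma\}}$ by \eqref{static-k}. For small $d\ge0$ we have $\varphi\circ\Phi_d\in V_\sigma$ and $J(\varphi\circ\Phi_{-d})(x)=J\varphi(x-d)$ for $x>\sigma$. We take $\alpha=0$ and $\theta\ge0$. Then \eqref{static-k} and \eqref{Kk} give
\begin{equation*}
\RR(\Delta_h\varphi)=\int\frac1{2h}\int_\sigma^{\sigma+h\theta(t)}k(x)\cdot\EE_0^{-1}k(x-h\theta(t))\de x\de t\longrightarrow G_*(\ell,\sigma)\int\theta\de t.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{consistent}]
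For $\alpha=0$, Lemma \ref{noether} gives
\begin{equation}\label{GPQ}
\G=\dot P+Q.
\end{equation}
Now let $\alpha$ be supported in an interval where $s$ is $C^2$, and let $\theta:=\alpha\dot s$. Then $\Psi_h$ preserves the set $\{(t,\gamma(x)):x\le s(t)\}$, so $\Delta_h\varphi(t)\in V_{s(t)}$ and $\RR(\Delta_h\varphi)=0$. By \eqref{noether-id} this means $\dot\F=\dot s\,\G$.
\end{proof}

We now solve the problem for a constant speed. Existence, uniqueness, and continuous dependence for prescribed cracks are known \cite{S,CD}. Lemma \ref{noether} gives a short proof of the version we need. The lemma below also shows that, for a crack at rest, the mean value of $\G$ is the limit of the energy absorbed per unit length in slow virtual extensions, in the spirit of \cite{DLN}.

\begin{lemma}\label{affine}
There exists $\bar c>0$, independent of the load, with the following property. Let $(u,s)$ be a motion, $t_0\ge0$, $\tau>0$, and $0\le c\le\min\{\bar c,(L-s(t_0))/\tau\}$. Then there is a motion which coincides with $(u,s)$ up to $t_0$ and has $\dot s=c$ on $[t_0,t_0+\tau]$. On this interval the motion is unique, $(u,\dot u)$ is strongly continuous in $V\times H$, and
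\begin{equation}\label{affine-id}
\F(t)-\F(t_0)=c\Big(P(t)-P(t_0)+\int_{t_0}^tQ\de t'\Big)\qquad\text{for every }t.
\end{equation}
For each $t$ the expression in parentheses depends continuously on $c$.
\end{lemma}

\begin{proof}
Let $z$ be any function with values in $V_{s_+}$ which vanishes for $t\le t_0$, and let $\mathsf e_z:=\|z\|_V^2+\|\dot z\|^2$. We denote by $\En_z,\D_z,P_z,Q_z$ the quadratic expressions introduced above, evaluated on $(z,\dot z,0)$. There are positive constants $C_0,C_1$ such that
\begin{equation}\label{coerc}
\En_z(t)\ge C_0\,\mathsf e_z(t),\qquad|P_z(t)|+|Q_z(t)|\le C_1\Big(\mathsf e_z(t)+\int_{t_0}^t\mathsf e_z\de t'\Big).
\end{equation}
We set $\bar c:=C_0/(2C_1)$. We let the tip move with speed $c$ on $[t_0,t_2)$, where $t_2>t_0+\tau$ is so close to $t_0+\tau$ that $s(t_2)<s_+$ for all admissible $c$.

\textit{Existence.} We approximate $s$ on $[t_0,t_2]$ uniformly from above by nondecreasing step functions, and apply Remark \ref{stop} on each step. Along the resulting functions $u_n$ the quantity $\F$ is constant after $t_0$. Hence $u_n$, $\dot u_n$, and $\ddot u_n$ are bounded in $V$, $H$, and $\Vo'$. Along a subsequence $(u_n(t),\dot u_n(t))$ converges weakly for every $t$, and the limit is a solution. By lower semicontinuity it satisfies $\F(t)\ge\F(t_0)$ for $t\ge t_0$. Together with weak continuity, this implies strong right continuity at $t_0$.

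\textit{Uniqueness.} The difference $z$ of two solutions vanishes up to $t_0$, and $\dot z(t_0)=0$. So it is a solution with zero load, and it remains one if we modify $s$ before $t_0$ to make it affine near $t_0$. Proposition \ref{consistent} and \eqref{GPQ} give
$$\En_z(t)+\D_z(t)=-c\Big(P_z(t)+\int_{t_0}^tQ_z\de t'\Big)\qquad\text{for a.e.\ }t.$$
By \eqref{coerc} and the Gronwall Lemma, $z=0$.

\textit{Continuity in time.} By uniqueness, the solution can be constructed again starting from any $t\in[t_0,t_2)$. Hence $\F$ is nondecreasing and $(u,\dot u)$ is strongly right continuous. Both sides of \eqref{affine-id} are then right continuous, so Proposition \ref{consistent} gives \eqref{affine-id} for every $t\in[t_0,t_2)$. Let $t_n\to t$, and let $\delta_n$ be the squared distance between $(u,\dot u)(t_n)$ and $(u,\dot u)(t)$. We subtract \eqref{affine-id} at $t_n$ and at $t$ and expand the quadratic forms. The memory terms converge strongly, and the mixed terms tend to $0$ by weak continuity. We obtain $C_0\delta_n\le\bar cC_1\delta_n+o(1)$, so $\delta_n\to0$. Stopping the solution at $t_0+\tau$ gives the required motion.

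\textit{Continuity in $c$.} Let $c_n\to c$, and let $u_n$ and $u$ be the corresponding solutions. If $\psi$ is an admissible test function for the speed $c$ and $d>0$ is small, then $\psi\circ\Phi_d$ is admissible for $c_n$ when $n$ is large. So every weak limit of $u_n$ is a solution for the speed $c$. By uniqueness, $z_n:=u_n-u$ and $\dot z_n$ tend to $0$ weakly at every time. We subtract the identities \eqref{affine-id} for $u_n$ and $u$, and expand as before. By \eqref{coerc},
$$C_0\,\mathsf e_{z_n}(t)\le\bar cC_1\,\mathsf e_{z_n}(t)+C\int_{t_0}^t\mathsf e_{z_n}\de t'+o(1)\qquad\text{for every }t.$$
The functions $\mathsf e_{z_n}$ are uniformly bounded, so the Fatou and Gronwall Lemmas give $\limsup_n\mathsf e_{z_n}(t)=0$ for every $t$. Hence $P(t)$ and $\int_{t_0}^tQ\de t'$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose that the motion has been constructed up to time $j\tau$. For $c\in[0,\bar c_j]$, let $\G_j(c)$ be the mean value of $\G$ on the next step when the speed is $c$. It is continuous in $c$ by Lemma \ref{affine}. If $\G_j(0)\le\kappa$ we take $c_j:=0$. If $\G_j>\kappa$ on $[0,\bar c_j]$ we take $c_j:=\bar c_j$. In the remaining case we take a solution of $\G_j(c_j)=\kappa$. In all cases \eqref{VI} holds.
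\end{proof}

\section{Convergence of the displacements and stability}\label{sec-conv}

We measure the distance of a motion from equilibrium by
\begin{equation*}
\Ex:=\En-\langle\ell,u\rangle-\I(\ell,s)=\tfrac12\|\dot u\|^2+\tfrac12a\big(u-\ust(\ell,s),u-\ust(\ell,s)\big)+\tfrac12b(u-w,u-w),
\end{equation*}
and we denote by $\Ex_\ep$ its rescaled version.

\begin{proposition}\label{L2}
Assume {\rm(H)}. Let $(u^\ep,s^\ep)$ be motions with loads $\ell_\ep(\ep t)$, such that $s_\ep\to s_0$ pointwise. Then $u_\ep\to u_0:=\ust(\ell_0,s_0)$ in $L^2_{loc}(\R;V)$ and $\Ex_\ep\to0$ in $L^1_{loc}(\R)$. Moreover, uniformly in $t\in\R$,
\begin{equation}\label{excess}
\Ex_\ep(t)+\D_\ep(t)+\F_\ep(t)=\int_0^tG(\ell_\ep,s_\ep)\de s_\ep+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $u_*$ be a weak$^*$ limit of $u_\ep$ in $L^\infty(\R;V)$, and fix $\bar t$. If $\sigma>s_0(\bar t)$, then $u_*(t)\in V_\sigma$ for a.e.\ $t<\bar t$. If $\sigma<s_0(\bar t)$ and $\psi\in V_\sigma$, then $\psi$ is admissible after $\bar t$ for small $\ep$. By \eqref{small} we get $a(u_*(t),\psi)=\langle\ell_0(t),\psi\rangle$ for a.e.\ $t>\bar t$. Since $s_0$ is continuous a.e., \eqref{mosco} gives $u_*=u_0$.

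Next we test the rescaled equation with $\theta u_\ep$, where $\theta\in C_c^\infty(\R)$. By \eqref{small},
$$\lim_{\ep\to0^+}\int\theta\,a(u_\ep,u_\ep)\de t=\int\theta\langle\ell_0,u_0\rangle\de t=\int\theta\,a(u_0,u_0)\de t.$$
Hence the convergence is strong. By \eqref{small} and the continuity of $\ust$ we also have $\Ex_\ep\to0$ in $L^1_{loc}(\R)$.

Finally, we apply the chain rule to $\I(\ell_\ep,s_\ep)$ and use \eqref{flux}. This gives \eqref{excess} with the remainder
$$-\int_0^t\langle\dot\ell_\ep,u_\ep-\ust(\ell_\ep,s_\ep)\rangle\de t',$$
which tends to $0$ uniformly by the equi-integrability of $\|\dot\ell_\ep\|_{V'}$.
\end{proof}

From now on we work under the assumptions of Theorem \ref{main}. By the Helly Theorem and Proposition~\ref{L2} we fix a subsequence such that $s_\ep\to s_0$ pointwise and $\Ex_\ep\to0$ a.e. We observe that
\begin{equation}\label{cost}
\F_\ep(t)-\F_\ep(t')\ge\kappa\big(s_\ep(t)-s_\ep(t')\big)-2\kappa\bar c\,\tau_\ep\qquad\text{for all }t'<t.
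\end{equation}
This is clear if $\tau_\ep=0$. If $\tau_\ep>0$, by \eqref{affine-id} and \eqref{VI} the increment of $\F$ on a full step is $c_j\tau_\ep\G_j\ge\kappa c_j\tau_\ep$. On the two incomplete steps it is nonnegative. Inequality \eqref{cost} remains true if the motions are stopped.

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(a)}, {\rm(b)}, and {\rm(d)}]
(a) Let $t_\ep\to t$, where $t$ is a continuity point of $s_0$. Then $s_\ep(t_\ep)\to s_0(t)$ by monotonicity. Since $\D_\ep$ and $\F_\ep$ are nondecreasing, \eqref{excess} gives
$$\limsup_{\ep\to0^+}\Ex_\ep(t_\ep)\le C\big(s_0(t)-s_0(t')\big)\qquad\text{for a.e.\ }t'<t.$$
Letting $t'\to t$ we get $\Ex_\ep(t_\ep)\to0$, which proves (a).

(b) Let $0<t'<t$ with $s_0(t^+)<L$, and let $Q_\ep$ be the rescaled function $Q$. By \eqref{apriori} the functions $P$ and $Q$ are bounded uniformly in $\ep$. We claim that, for small $\ep$,
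\begin{equation}\label{Qineq}
\int_{t'}^tQ_\ep\de t''\le\kappa(t-t')+C\ep.
\end{equation}
If $\tau_\ep=0$, this follows by integrating $\dot P+Q\le\kappa$ between $t'/\ep$ and $t/\ep$. If $\tau_\ep>0$, on each step contained in this interval we have either $\G_j\le\kappa$ or $c_j=\bar c$. In the second case $\bar c\,\tau_\ep\G_j$ is the increment of $\F$ on the step. Since $\F$ is bounded, \eqref{Qineq} follows by summing over the steps.

The functions $(u_\ep,\ep\dot u_\ep,\ell_\ep)$ are uniformly bounded and converge to $(u_0,0,\ell_0)$ in $L^2_{loc}$. Each power of $\rho_\ep$ is an approximate identity. Hence, for every analytic $F_\zeta$,
$$F_{\rho_\ep}(u_\ep,\ep\dot u_\ep,\ell_\ep)\to F_1(u_0,0,\ell_0)\qquad\text{in }L^2_{loc}.$$
By the last assertion of Lemma \ref{noether}, $Q_\ep\to G_*(\cdot,s_0(\cdot))$ in $L^1_{loc}$. Then \eqref{Qineq} gives $G_*(t,s_0(t))\le\kappa$ for a.e.\ $t>0$ with $s_0(t)<L$. Property (b) follows from the continuity of $G_*$.

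(d) By continuity we may assume $s_0(t^-)<\sigma<s_0(t^+)$. We stop each motion when $s_\ep$ reaches $\sigma$. The stopping times tend to $t$. We apply Theorem \ref{anydim}, \eqref{cost}, and \eqref{excess} to the stopped motions, between a time $t'<t$ and a time larger than $t$. For a.e.\ $t'<t$ we obtain
$$(1+\lambda)\kappa\big(\sigma-s_0(t')\big)\le\int_{s_0(t')}^\sigma\ \max_{t'\le t''\le t}G(t'',x)\de x.$$
It remains to let $t'\to t$.
\end{proof}

\section{The dissipation near the tip}\label{sec-act}

In this section we prove (c). We use the Fourier Transform in time, $\hat q(\omega):=\int\e^{-i\omega t}q(t)\de t$, which turns $\rho$ into the multiplication by $\zeta(\omega):=(1+i\beta\omega)^{-1}$. By \eqref{signs}, for $\omega\neq0$ the real symmetric matrix
$$\Pi(\omega):=-\frac{\Im\EE_{\zeta(\omega)}}{\Im\zeta(\omega)}$$
is positive definite. For $N>1$ and $q\in L^2(\R;\R^2)$ we set
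\begin{equation}\label{dN}
d_N(q):=\frac\beta{2\pi}\int_{1/N\le|\omega|\le N}\Pi(\omega)\hat q(\omega)\cdot\overline{\hat q(\omega)}\de\omega.
\end{equation}

The following lemma bounds the dissipation in the bulk from below, at a fixed frequency, in terms of the opening on a short arc. Inertia, curvature, and the outer boundary do not appear in the estimate, because they are compact perturbations.

\begin{lemma}\label{local}
For every $N>1$ and $\delta>0$ there exists $\eta_1>0$ with the following property. Let $1/N\le|\omega|\le N$, and let $v\in V_L$ be a complex-valued function such that $a_{\zeta(\omega)}(v,\psi)=\omega^2(v,\psi)$ for every $\psi\in\Vo$. Then, for every interval $I$ of length at most $\eta_1$,
\begin{equation*}
\int_I\Pi(\omega)Jv\cdot\overline{Jv}\de x\le(1+\delta)\,b(v,\bar v).
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that the inequality fails for sequences $\omega_n$, $v_n$, and $I_n$, with $b(v_n,\bar v_n)=1$ and $|I_n|\to0$. We may assume that $\omega_n\to\omega$ and that $v_n\rightharpoonup v$ weakly in $V$. Let $\zeta:=\zeta(\omega)$ and $z_n:=v_n-v$. Then $z_n\to0$ strongly in $H$, $[z_n]\to0$ strongly in $L^2$, and $\limsup_nb(z_n,\bar z_n)\le1$.

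By the equations for $v_n$ and $v$ we have $a_\zeta(z_n,\cdot)\to0$ strongly in $\Vo'$, hence $r_\zeta z_n\to0$ strongly in $V$. Lemma \ref{symbol} then gives
\begin{equation*}
\int_\R\EE_\zeta Jz_n\cdot\overline{Jz_n}\de x=\Lambda_\zeta(z_n,\chi^2\bar z_n)+o(1)=(\chi^2\A_\zeta ez_n,e\bar z_n)+o(1).
\end{equation*}
We take imaginary parts and divide by $-\Im\zeta\ne0$:
\begin{equation*}
\int_\R\Pi(\omega)Jz_n\cdot\overline{Jz_n}\de x=(\chi^2\B ez_n,e\bar z_n)+o(1)\le1+o(1).
\end{equation*}
Since $\int_{I_n}|Jv|^2\de x\to0$, we conclude that $\limsup_n\int_{I_n}\Pi(\omega_n)Jv_n\cdot\overline{Jv_n}\de x\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm(c)}]
Assume that $s_0$ is not constant in any neighbourhood of $t_0$. We set
$$\sigma^*:=s_0(t_0^-),\qquad\ell^*:=\ell_0(t_0),\qquad\uu^*:=(\ust(\ell^*,\sigma^*),0,\ell^*),\qquad k^*:=k_{\ell^*,\sigma^*}(\sigma^*).$$
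We have to prove that $G_*(t_0,\sigma^*)\ge\kappa$. By \eqref{Kk},
\begin{equation}\label{dstar}
d^*:=\tfrac12k^*\cdot(\EE_1^{-1}-\EE_0^{-1})k^*=G(t_0,\sigma^*)-G_*(t_0,\sigma^*).
\end{equation}
We fix $\delta>0$. Let $N$ and $\eta_0$ be given by Lemma \ref{creep}, and let $\eta_1$ be given by Lemma \ref{local}. Finally, let $\eta\in(0,\eta_1)$ be a small number, to be chosen in Step 1.

\medskip\textit{Step 1. Stopping the crack.}
We choose $t'<t_1<t_0<t_2$, at distance less than $\eta$ from $t_0$, such that $s_0(t')>\sigma^*-\eta$, $\Ex_\ep(t')\to0$, and $\Ex_\ep(t_1)\to0$. By assumption $s_0(t_2)>s_0(t_1)$, so we can fix a length $l$ with
$$0<l<\min\{\eta,\ s_0(t_2)-s_0(t_1)\}.$$
For small $\ep$ the function $s_\ep$ reaches the value $s_\ep(t_1)+l$ before $t_2$. We stop the motion at that moment, and we keep the load constant after $t_2$. We use the same notation for the modified motions and loads. Proposition \ref{L2} and \eqref{cost} apply to them. Let $I_\ep:=(s_\ep(t_1),s_\ep(t_1)+l)$.

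For small $\ep$ and all $t\ge t'$ we have $|s_\ep(t)-\sigma^*|\le\eta$. If $\eta$ is small, we also have that $\ell_\ep(t)$ is as close to $\ell^*$ as we wish. So \eqref{excess} and \eqref{cost} give, for $\eta$ small enough,
\begin{gather}
\sup_{t\ge t'}\Ex_\ep(t)\le C\eta+o(1),\label{near}\\
\D_\ep(+\infty)-\D_\ep(t_1)\le\big(G(t_0,\sigma^*)+\delta-\kappa\big)\,l+o(1).\label{upper}
\end{gather}

We now return to the original time scale. By \eqref{near}, the function $\uu^\ep:=(u^\ep,\dot u^\ep,\ell_\ep(\ep\,\cdot))$ is uniformly close to $\uu^*$ on $[t'/\ep,+\infty)$ when $\eta$ and $\ep$ are small. It is also bounded on $\R$. The function $k^\ep$ of Lemma \ref{key} is controlled in $H^1(\R)\subset L^\infty(\R)$, through a kernel which decays exponentially, and $(t_1-t')/\ep\to+\infty$. Hence $k^\ep(t,\cdot)$ is uniformly close to the continuous function $k_{\ell^*,\sigma^*}$ for $t\ge t_1/\ep$. We can therefore fix $\eta$ so small that, for all small $\ep$,
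\begin{equation}\label{kclose}
|k^\ep(t,x)-k^*|\le\eta_0\qquad\text{for all }t\ge t_1/\ep\text{ and }x\in I_\ep.
\end{equation}

\medskip\textit{Step 2. Removing the past.}
Let $\tilde u^\ep$ be the motion with the same load, stopped already at $t_1/\ep$. By \eqref{excess}, its dissipation after that time is at most $\Ex_\ep(t_1)+o(1)$, so it tends to $0$. We set
$$z:=\partial_t\rho(u^\ep-\tilde u^\ep)\in L^2(\R;V_L).$$
This function vanishes before $t_1/\ep$, and by \eqref{upper}
\begin{equation}\label{upper2}
\beta\int_\R b(z,z)\de t\le\big(G(t_0,\sigma^*)+\delta-\kappa\big)\,l+o(1).
\end{equation}
Moreover, $z$ solves the equation with zero load for test functions with values in $\Vo$. So $\hat z(\omega)$ satisfies the equation in Lemma \ref{local} for a.e.\ $\omega$. We integrate the inequality of that lemma in $\omega$ and use the Plancherel Theorem. Together with Korn's inequality this gives
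\begin{equation}\label{lower1}
\int_{I_\ep}\Big(d_N\big(Jz(\cdot,x)\big)+\delta\|Jz(\cdot,x)\|_{L^2(\R)}^2\Big)\de x\le(1+C\delta)\,\beta\int_\R b(z,z)\de t,
\end{equation}
where $C$ does not depend on $\delta$, $N$, $\eta$, and $\ep$.

\medskip\textit{Step 3. The creep test.}
For all but countably many $x\in I_\ep$ there is exactly one time $t(x)$ at which $s^\ep=x$, and $t(x)>t_1/\ep$. Let $g:=Ju^\ep(\cdot,x)$. By \eqref{volterra} and the Fubini Theorem, for a.e.\ $x\in I_\ep$ we have
$$g=0\quad\text{on }(-\infty,t(x)),\qquad\EE_\rho g=(1+\beta\partial_t)k^\ep(\cdot,x)\quad\text{on }(t(x),+\infty).$$
The crack of $\tilde u^\ep$ never reaches $x$, so $J\tilde u^\ep(\cdot,x)=0$ and $\partial_t\rho g=Jz(\cdot,x)$. By \eqref{kclose} we can apply Lemma~\ref{creep}, after a translation in time. It shows that the integrand on the left-hand side of \eqref{lower1} is at least $d^*-\delta$. By \eqref{upper2},
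$$(d^*-\delta)\,l\le(1+C\delta)\big(G(t_0,\sigma^*)+\delta-\kappa\big)\,l+o(1).$$
We let $\ep\to0^+$, divide by $l$, and let $\delta\to0^+$. We obtain $d^*\le G(t_0,\sigma^*)-\kappa$. By \eqref{dstar} this is $G_*(t_0,\sigma^*)\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Here $\EE_0=(1+\lambda)\EE_1$, so $G=(1+\lambda)G_*$. Let $s_0$ be a limit given by Theorem~\ref{main}. If $s_0$ jumps at $t$, then $G_*(t,s_0(t^-))\le\kappa$, by (b) if $t>0$ and by assumption if $t=0$. Hence $G_*(t,x)<\kappa$ for $x>s_0(t^-)$, which contradicts (d). So $s_0$ is continuous.

By (b) and monotonicity, $s_0(t)\ge\sup_{[0,t]}\hat\sigma$. Suppose that the inequality is strict, and let $t_1\in(0,t]$ be the first time at which $s_0$ takes the value $s_0(t)$. Then $s_0(t_1)>\hat\sigma(t_1)$, so $G_*(t_1,s_0(t_1))<\kappa$. Since $s_0$ is not constant near $t_1$, this contradicts (c).

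The limit is therefore unique, and the whole family converges. The convergence of $s_\ep$ is uniform because these functions are monotone and $s_0$ is continuous. That of $u_\ep$ is uniform by (a).
\end{proof}

\appendix
\section{}

We prove here the lower bound for the energy dissipated in an approximate creep test. It was used in Section \ref{sec-act}, where the form $d_N$ is defined by \eqref{dN}.

\begin{lemma}\label{creep}
Let $k^*\in\R^2$ and $d^*:=\frac12k^*\cdot(\EE_1^{-1}-\EE_0^{-1})k^*$. For every $\delta>0$ there exist $N>1$ and $\eta_0>0$ with the following property. Let $g\in L^2_{loc}(\R;\R^2)$ vanish on $(-\infty,0)$, with $q:=\partial_t\rho g\in L^2(\R;\R^2)$. Assume that $\EE_\rho g=(1+\beta\partial_t)k$ on $(0,+\infty)$ in the sense of distributions, where $|k-k^*|\le\eta_0$ on $(0,+\infty)$. Then
\begin{equation}\label{creep-ineq}
d_N(q)+\delta\|q\|_{L^2(\R)}^2\ge d^*-\delta.
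\end{equation}
\end{lemma}

\begin{proof}
We first consider the exact test, namely $g^*:=(\EE^{-1})_\rho(k^*1_{\{t>0\}})$ and $q^*:=\partial_t\rho g^*$. With $\zeta=\zeta(\omega)$ we have $\hat q^*=\zeta p$, where $p:=\EE_\zeta^{-1}k^*$. Let
$$j(\zeta):=k^*\cdot\EE_\zeta^{-1}k^*=\sum_{n\ge0}j_n\zeta^n.$$
The coefficients $j_n$ are real and decay geometrically. Since $j=\overline{\EE_\zeta p}\cdot p$ and $\Im\zeta=-\beta\omega|\zeta|^2$, we have
$$\Im j=(\Im\zeta)\,\Pi p\cdot\bar p=-\beta\omega\,\Pi\hat q^*\cdot\overline{\hat q^*}.$$
For $n\ge1$ the function $\zeta(\omega)^n$ is holomorphic in the lower half-plane, tends to $0$ at infinity, and equals $1$ at $\omega=0$. By the Residue Theorem, $\int_\R\omega^{-1}\Im(\zeta^n)\de\omega=-\pi$. Since $|\Im(\zeta^n)|\le n|\Im\zeta|$, we may integrate term by term. We obtain a relation of Kramers--Kronig type:
\begin{equation*}
\lim_{N\to+\infty}d_N(q^*)=-\frac1{2\pi}\int_\R\frac{\Im j(\zeta(\omega))}{\omega}\de\omega=\frac12\sum_{n\ge1}j_n=\frac{j(1)-j(0)}2=d^*.
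\end{equation*}
We fix $N$ such that $d_N(q^*)>d^*-\delta$.

Suppose that no $\eta_0$ has the required property. Then there are $g_n$, $q_n$, and $k_n$ which violate \eqref{creep-ineq}, with $k_n\to k^*$ uniformly on $(0,+\infty)$. The functions $q_n$ are bounded in $L^2(\R)$, so we may assume that they converge weakly to some $q$. Since $g_n(t)=\beta q_n(t)+\int_0^tq_n\de t'$, the functions $g_n$ converge weakly in $L^2_{loc}$ to a function $g$, which vanishes for $t<0$ and satisfies $\partial_t\rho g=q$.

In the limit we have $\EE_\rho g=k^*$ on $(0,+\infty)$ and $\EE_\rho g=0$ on $(-\infty,0)$. Since $\EE_\rho g\in L^2_{loc}$, this means $\EE_\rho g=k^*1_{\{t>0\}}$. Hence $g=g^*$ and $q=q^*$. The quadratic form $d_N$ is nonnegative and continuous, so it is weakly lower semicontinuous. Thus $d_N(q^*)\le d^*-\delta$, which contradicts the choice of $N$.
\end{proof}

\end{document}
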